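\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ap}{\mathcal A_p}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CHH}{\mathrm{CHH}}
\newcommand{\Had}{H^{\mathrm{ad}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\pagestyle{plain}

\title{An elementary proof that the Steenrod algebra acts on triply graded link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitchloo constructed a triply graded link homology over rings in which $2$ is invertible, with an action of the reduced Steenrod algebra in odd characteristic. We give a short algebraic proof of its invariance, valid over every ring and at every prime. The original statement needs two corrections, both of which we show to be necessary. A negative stabilization has a degree shift of its own, and the Hochschild complex must be modified when the number of strands is not invertible.
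\end{abstract}

\maketitle

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}

Khovanov \cite{K} obtained the triply graded link homology of \cite{KR1} by applying Hochschild homology to Rouquier's complexes of Soergel bimodules \cite{R1}. Kitchloo \cite{Ki} realized these bimodules as the cohomology of Thom spectra attached to $PU(n)$. For a braid word $\beta$ on $n$ strands and a $\Z[\frac12]$-algebra $\F$, this gave him tri-graded groups, which we call $\Had(\beta)$. The reduced Steenrod algebra $\Ap$ acts on them when $\F=\F_p$. His main theorem \cite[Theorem 5.4]{Ki} says that these groups, with their action, depend only on the closure of $\beta$, up to shifts by the degree $(-1,2,1)$.

As printed, that statement is false, for two reasons. First, a negative stabilization shifts degrees by $(0,-2,0)$. Second, if $n$ is not invertible in $\F$, then $\Had(\sigma_1\cdots\sigma_{n-1})$ is nonzero in infinitely many degrees, although this braid closes to the unknot (claim \ref{counter}). This happens already for $\sigma_1\sigma_2$ over $\F_3$.

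We prove the theorem with these two points repaired. Over any ring we define groups $\overline H(\beta)$, and show that after an explicit shift they are link invariants, as $\Ap$-modules if $\F=\F_p$ (theorem \ref{main}). The prime $2$ is allowed. These groups agree with $\Had(\beta)$, including the grading and the action, whenever $2n$ is invertible. Over a $\Z[\frac12]$-algebra every link has a presentation of that kind, so Kitchloo's own groups define the invariant he intended (corollary \ref{kitchloo}).

The earlier proofs closest to ours are the following. Krasner \cite{Kr} proves invariance over $\Z$, without operations, by combining the diagrammatic calculus of \cite{EK} with matrix factorizations. Khovanov and Rozansky \cite{KR2} treat an action of the Witt algebra using relative derived categories, and Qi and Sussan \cite{QS} adapt their method to a $p$-differential. Rouquier \cite{R2} proves Markov invariance over $\C$ using exact sequences of bicomplexes, and Hogancamp \cite{H} uses a partial trace. The argument of \cite{Ki} rests on the Eilenberg--Moore spectral sequence and equivariant Schubert calculus, and its successor \cite{Ki2}, which works with $U(n)$, on equivariant stable homotopy theory. We use no result of these papers. Our inputs are Koszul complexes, the Adem relations on a polynomial ring, and the classical theorems of Artin, Alexander and Markov.

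\subsection{The basic argument}

The total Steenrod power is the substitution $x\mapsto x+tx^p$. It fixes the element $1$ of a Bott--Samelson bimodule, and therefore preserves the sub-bimodule generated by $1$. We prove the braid group relations by keeping or discarding sub-bimodules of this kind. No homotopy is written down, and compatibility with $\Ap$ needs no computation.

For the Markov moves we use the operators $u_j=x_j-y_j$, which measure the difference between the left and right actions. Their sum is zero, so we may form the Hochschild complex from any $n-1$ of them. If we omit the right one, the complex of a stabilized braid is literally a tensor product, with operations included. Both stabilizations then reduce to a diagonal $2\times2$ matrix.

Several ingredients are borrowed. The use of equivariant maps whose homotopy inverses are not equivariant comes from \cite{KR2,QS}. The splittings of $B_iB_i$ and $B_iB_jB_i$ and the embedding in twisted bimodules are standard in Soergel's theory \cite{S,EK}. Cancelling contractible summands is the method of \cite{R1,BN}, and the symmetric complex \eqref{symmetric} appears in \cite{R1,Ki}. Closing one strand at a time follows \cite{R2,H}. Our normalization corresponds to Rasmussen's middle and reduced homologies \cite{Ra}, and the formulas for the Steenrod action are Kitchloo's.

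\subsection{Organization of the Paper}

Section \ref{bimodules} defines the complexes of bimodules, and section \ref{steenrod} adds the operations and the Hochschild bicomplex. The braid relation is proved in section \ref{braid}. Section \ref{inverse} proves the inverse relation, the Markov moves and the main theorem. The appendix contains the comparison with $\Had$ and the counterexample. It is not needed for the invariance of $\overline H$.

\subsection{Assumptions for the Paper}

Links are oriented, and $\F$ is a commutative ring.\footnote{Commutativity is only a convenience. The complexes are defined over $\Z$, and the arguments apply to any ring of coefficients if the variables are taken to be central.} Statements about $\Ap$ assume $\F=\F_p$. For odd $p$, the algebra $\Ap$ is generated by the reduced powers $\PP^k$, subject to the Adem relations \cite{SE}. For $p=2$ it is the Steenrod algebra modulo the two-sided ideal generated by $Sq^1$, with $\PP^k=Sq^{2k}$. As in \cite{Ki}, degrees are listed in the order (Hochschild, topological, external).

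\section{Soergel bimodules and Rouquier complexes}\label{bimodules}

In this section $\F$ is arbitrary. Let $R=R_n=\F[x_1,\dots,x_n]$, with each variable in topological degree $2$. We regard an $R$-bimodule as a module over $\F[x,y]$, where $x_j$ is the left action and $y_j$ the right action. All our bimodules are graded and satisfy
\[ u_1+\dots+u_n=0,\qquad\text{where } u_j=x_j-y_j. \]
We write $MM'$ for $M\otimes_RM'$, and $\gen g$ for the sub-bimodule generated by an element $g$.

Let $s_i$ exchange $x_i$ and $x_{i+1}$, let $R^i$ be its ring of invariants, and put $\alpha_i=x_i-x_{i+1}$. We have $R=R^i\oplus R^ix_i=R^i\oplus R^ix_{i+1}$. In the ring $B_i=R\otimes_{R^i}R$ consider the elements
\[ \delta_i=x_i-y_i=y_{i+1}-x_{i+1},\qquad \Delta_i=x_i-y_{i+1}=y_i-x_{i+1}. \]
Symmetric functions of $x_i,x_{i+1}$ equal those of $y_i,y_{i+1}$ in $B_i$, so that
\begin{equation}\label{quadratic}
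\delta_i+\Delta_i=\alpha_i,\qquad \delta_i\Delta_i=0,\qquad \Delta_i^2=\alpha_i\Delta_i.
\end{equation}
Each of $\{1,\delta_i\}$ and $\{1,\Delta_i\}$ is a basis of $B_i$, as a left module and as a right module. Every $u_j$ acts on $B_i$ as $0$ or $\pm\delta_i$, so the left and right actions agree on $\Delta_i$. The multiplication map $m:B_i\to R$ sends $\delta_i$ to $0$ and $\Delta_i$ to $\alpha_i$.

\begin{defn}
Let $B_i\tau$ be a copy of $B_i$ with generator $\tau$ in topological degree $-2$. Define complexes
\[ F(\sigma_i)=\big[B_i\xrightarrow{\ m\ }R\big],\qquad F(\sigma_i^{-1})=\big[R\xrightarrow{\ 1\mapsto\Delta_i\tau\ }B_i\tau\big], \]
with $B_i$ and $B_i\tau$ in external degree $0$ and differentials of external degree $1$. For a braid word $\beta$, let $F(\beta)$ be the tensor product over $R$ of the complexes of its letters. The empty word gives $R$.
\end{defn}

The terms of $F(\beta)$ are free as left modules and as right modules. Each summand is, up to a shift, a quotient of a polynomial ring in several rows of $n$ variables: the rows $x$ and $y$ at the two ends, and one row between any two consecutive letters.

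\section{The reduced Steenrod algebra and the Hochschild bicomplex}\label{steenrod}

The ring $\F$ is still arbitrary. We carry along two substitutions, each applied to every variable $z$:
\[ \TT(z)=z+t,\qquad\qquad \PP(z)=z+tz^p\quad(\text{when }\F=\F_p). \]
The coefficient of $t^k$ in $\PP$ is the operation $\PP^k$. The translation $\TT$ serves only to pick out the reduced theory. Let $\phi$ denote either substitution. Call a linear form $v$ in the variables a \emph{difference} if its coefficients add up to zero. For a difference we have
\[ \phi(v)=\lambda(v)\,v,\qquad\text{where $\lambda(v)=1$ for $\TT$, and $\lambda(v)=1+tv^{p-1}$ for $\PP$.} \]

An \emph{equivariant} module is a module $M$ with, for each $\phi$, an additive map $\phi:M\to M[[t]]$ satisfying the Cartan formula $\phi(fg)=\phi(f)\phi(g)$ for polynomials $f$ and $g\in M$. Tensor products carry the diagonal action. A map is equivariant if it commutes with each $\phi$, and a submodule is \emph{stable} if the coefficients of each $\phi$ preserve it.

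Since $\phi$ commutes with $s_i$, it acts on the ring $B_i$. We set
\[ \phi(\tau)=\lambda(\alpha_i)^{-1}\tau . \]
The coefficients of $\lambda(\alpha_i)$ lie in $R^i$, so this factor may be placed on either side. By \eqref{quadratic} we have $\phi(\Delta_i)=\lambda(\alpha_i)\Delta_i$. Hence $\Delta_i\tau$ is fixed, and every $F(\beta)$ is an equivariant complex.

Let $U$ be a free $\F$-module with basis $v_1,\dots,v_r$, acting on an equivariant module $M$ through differences. Its Koszul complex is
\[ \CHH(U;M)=M\otimes\Lambda(\theta_1,\dots,\theta_r),\qquad \partial\theta_j=v_j,\qquad \phi(\theta_j)=\lambda(v_j)\theta_j, \]
with each $\theta_j$ in degree $(-1,2,0)$. The map $\phi$ commutes with $\partial$, so it acts on the homology $\HH(U;M)$.

\begin{claim}\label{koszul}
Let $f:U\to U'$ be linear, and let $M\to M'$ be an equivariant map compatible with $f$. Then $\HH(U;M)\to\HH(U';M')$ is equivariant, whichever bases are used. In particular, $\HH(U;M)$ and its operations do not depend on the basis. If $U_0$ is spanned by a part of a basis which is a regular sequence on $M$, then
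\[ \HH(U;M)\longrightarrow\HH(U/U_0;M/U_0M) \]
is an equivariant isomorphism.
\end{claim}

\begin{proof}
Let $S$ and $S'$ be the symmetric algebras of $U$ and $U'$, with $\phi(v)=\lambda(v)v$ on linear forms. Let $K$ and $K'$ be the Koszul resolutions of $\F$ over them, so that $\CHH(U;M)=M\otimes_SK$. The chain maps $\phi f_*$ and $f_*\phi$ from $K$ to $K'[t]$ are semilinear over the same homomorphism $S\to S'[t]$, and both lift $\F\subset\F[t]$. As $K$ is free and $K'[t]$ is a resolution, they are semilinearly homotopic. Tensoring with $M\to M'[[t]]$ proves equivariance. The last map is bijective because the Koszul complex of a regular sequence on $M$ resolves the quotient.
\end{proof}

\begin{defn}
Let $U_n$ be generated by $u_1,\dots,u_n$ with the single relation $\sum u_j=0$, and take $u_1,\dots,u_{n-1}$ as its basis. For a word $\beta$ on $n$ strands put
\[ C(\beta)=\CHH(U_n;F(\beta)),\qquad H(\beta)=H_*\big(\HH(U_n;F(\beta))\big). \]
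Here homology is taken first for $\partial$, and then for the differential of $F(\beta)$. Let $\overline H(\beta)\subset H(\beta)$ be the submodule of elements fixed by $\TT$.
\end{defn}

\begin{claim}\label{action}
We have $H(\beta)=\overline H(\beta)[x_1]$. If $\F=\F_p$, the operations $\PP^k$ make $H(\beta)$ an $\Ap$-module and $\overline H(\beta)$ a submodule.
\end{claim}

\begin{proof}
Let $P$ be the polynomial ring on all the rows of variables. Then $C(\beta)$ is a direct sum of quotients of free modules $Pg$, where $g$ is a product of symbols $\tau$ and $\theta$. Let $\overline C$ be the span of the generators $g$ multiplied by products of differences. It is a sub-bicomplex, stable under $\PP$ and fixed by $\TT$. Every variable is $x_1$ plus a difference, so $C(\beta)=\sum_k\overline C x_1^k$. If the $c_k$ are fixed by $\TT$, the coefficient of $t^d$ in $\TT(\sum_{k\le d}c_kx_1^k)$ is $c_d$. This shows that the sum is direct. Applied again in homology, it shows that $\overline H(\beta)$ is the iterated homology of $\overline C$.

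It remains to check the Adem relations, and it suffices to do so on $Pg$. We have $\PP(g)=\prod\lambda(v)\prod\lambda(v')^{-1}g$ for certain nonzero differences $v,v'\in P$. If $q$ is a power of $p$, then $\lambda(v')^q\equiv1 \bmod t^q$. So the injection $Pg\to P$ sending $g$ to $\prod v\prod (v')^{q-1}$ commutes with $\PP^k$ for $k<q$. The relations hold on $P$, which is the cohomology of a product of copies of $\C P^\infty$. Now let $q$ grow.
\end{proof}

By the definition of $\overline H$, an equivariant isomorphism between two of the groups $H(\beta)$ restricts to an isomorphism of the groups $\overline H(\beta)$. We may therefore work with $H$ from now on.

\section{Independence of presentation: the braid relation}\label{braid}

The results of this section hold over any $\F$. Call an equivariant chain map an \emph{equivalence} if it is a homotopy equivalence of complexes of bimodules. The inverse and the homotopies need not be equivariant. Write $X\sim X'$ if a zig-zag of equivalences joins $X$ to $X'$. Tensor products and the functor $\HH(U_n;-)$ are additive, so they preserve homotopy equivalences. Hence
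\begin{equation}\label{local}
F(\gamma)\sim F(\gamma')\quad\Longrightarrow\quad H(\beta\gamma\beta')\cong H(\beta\gamma'\beta')\ \text{ equivariantly.}
\end{equation}

Equivalences will come from the following \emph{cancellation principle}. Let $Y\subset X$ be a stable subcomplex which in each degree is a direct summand as a bimodule. If $X/Y$ is contractible, then $Y\to X$ is an equivalence. If $Y$ is contractible, then $X\to X/Y$ is an equivalence. Indeed, a termwise split exact sequence gives an exact triangle in the homotopy category.

\begin{claim}\label{split}
Let $|i-j|=1$, and let $N\subset B_j$ be the $R^i$-sub-bimodule generated by $1$. As $R^i$-bimodules,
\[ B_j=N\oplus R^i\Delta_j,\qquad R=R^i\oplus R^i\alpha_j . \]
The map $m$ sends $N$ onto $R^i$, and $R^i\Delta_j$ isomorphically onto $R^i\alpha_j$. Moreover $B_iB_j=\gen1$.
\end{claim}

\begin{proof}
Write $\{j,j+1\}=\{k,l\}$, where $s_i$ fixes $x_k$ and moves $x_l$. Then $\alpha_j=\pm(x_l-x_k)$ and $\Delta_j=\pm(x_l-y_k)$. From $R=R^i\oplus R^ix_l$ we get the decomposition of $R$. Since $B_j=R\oplus Ry_k$ and $y_kN\subset N$, we also get
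\[ B_j=N+x_lN=N+\Delta_jN=N+R^i\Delta_j, \]
where the last step uses that the two actions agree on $\Delta_j$. For $a\in R^i$, the element $m(a\Delta_j)=a\alpha_j$ lies in $m(N)=R^i$ only if $a=0$. So the sum is direct and $m$ is as stated. Finally, the middle factor of $B_iB_j=R\otimes_{R^i}R\otimes_{R^j}R$ equals $R^j\oplus x_kR^j$, and $x_k\in R^i$.
\end{proof}

\begin{thm}\label{R3}
We have $F(\sigma_i\sigma_j\sigma_i)\sim F(\sigma_j\sigma_i\sigma_j)$ if $|i-j|=1$. We have $F(\sigma_i^{\pm1}\sigma_j^{\pm1})\sim F(\sigma_j^{\pm1}\sigma_i^{\pm1})$ if $|i-j|>1$.
\end{thm}

\begin{proof}
In the second case the two letters involve disjoint sets of variables, and the complexes are isomorphic by exchanging the factors. In the first case, $X=F(\sigma_i\sigma_j\sigma_i)$ is the complex
\[ B_iB_jB_i\longrightarrow B_iB_j\oplus B_iB_i\oplus B_jB_i\longrightarrow B_i\oplus B_j\oplus B_i\longrightarrow R . \]
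For $J\subset\{1,2,3\}$, let $e_J$ be the element $1$ of the summand which has a factor $B$ in the positions $J$. These elements are fixed by $\phi$, and
\begin{gather*}
de_{123}=e_{12}+e_{13}+e_{23},\qquad de_1=-de_2=de_3=e_\emptyset,\\
de_{12}=e_1+e_2,\qquad de_{13}=e_3-e_1,\qquad de_{23}=-e_2-e_3 .
\end{gather*}
So $Y=\bigoplus_J\gen{e_J}$ is a stable subcomplex. It contains every summand of $X$ except $B_iB_jB_i$ and $B_iB_i$. Applying the functor $B_i(-)B_i=R\otimes_{R^i}(-)\otimes_{R^i}R$ to claim \ref{split} gives
\[ B_iB_jB_i=\gen{e_{123}}\oplus D,\qquad B_iB_i=\gen{e_{13}}\oplus D',\qquad \gen{e_{13}}\cong B_i, \]
where $1\otimes m\otimes1$ maps $D$ isomorphically onto $D'$. Thus $Y$ is termwise a summand with contractible quotient, and $Y\sim X$.

Next cancel the stable subcomplex $\gen{e_{13}}\to\gen{e_3-e_1}$ of $Y$. It is the identity map of $B_i$, and it is termwise a summand. What remains is
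\begin{equation}\label{symmetric}
\gen{e_{123}}\xrightarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}B_iB_j\oplus B_jB_i\xrightarrow{\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)}B_i\oplus B_j\xrightarrow{\left(\begin{smallmatrix}1&-1\end{smallmatrix}\right)}R,
\end{equation}
where an entry $1$ denotes the bimodule map taking generator to generator. Exchanging $i$ and $j$ only changes the sign of the last two maps, which is undone by negating the term $B_i\oplus B_j$. So it suffices to show that the annihilator of $e_{123}$ in $\F[x,y]$ is symmetric in $i$ and $j$.

For a permutation $w$, let $R_w$ be $R$ with its right action twisted by $w$. The map $B_i\to R\oplus R_{s_i}$ given by $a\otimes b\mapsto(ab,a\,s_i(b))$ is injective, since it sends $1$ to $(1,1)$ and $\delta_i$ to $(0,\alpha_i)$. All these bimodules are free on both sides. Tensoring therefore embeds $B_iB_jB_i$ in $\bigoplus R_w$, with $w$ running over the products of the eight subwords of $s_is_js_i$, and sends $e_{123}$ to $(1,\dots,1)$. These products exhaust the group generated by $s_i$ and $s_j$. Hence the annihilator of $e_{123}$ is $\bigcap_w\operatorname{Ann}R_w$, taken over that group, and this is symmetric.
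\end{proof}

\section{Independence of presentation: the inverse relation and the Markov moves}\label{inverse}

We continue to work over any $\F$.

\begin{thm}\label{R2}
We have $F(\sigma_i\sigma_i^{-1})\sim R\sim F(\sigma_i^{-1}\sigma_i)$.
\end{thm}

\begin{proof}
The complex $X=F(\sigma_i\sigma_i^{-1})$ is
\[ B_i\longrightarrow B_iB_i\tau\oplus R\longrightarrow B_i\tau , \]
in degrees $-1,0,1$. Let $z$ be the middle row of variables in $B_iB_i=R\otimes_{R^i}R\otimes_{R^i}R$. The middle factor is free over $R^i$ on $1$ and $z_i$. So $B_iB_i=\gen1\oplus\gen{z_i-y_{i+1}}$, and both summands are copies of $B_i$. The first differential sends $1$ to $((z_i-y_{i+1})\tau,1)$. It is therefore injective, and
\[ X^0=dX^{-1}\oplus\gen\tau\oplus R . \]
The second differential maps $\gen\tau$ isomorphically onto $X^1$. Thus
\[ Y=\big[X^{-1}\to dX^{-1}\big]\oplus\big[\gen\tau\to X^1\big] \]
is contractible and termwise a summand. It is stable, because the coefficients of $\phi(\tau)/\tau$ lie in $R^i$. The inclusion of $R$ in $X^0$ identifies $R$ equivariantly with $X/Y$. For the opposite order, use $x_i-z_{i+1}$ in place of $z_i-y_{i+1}$.
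\end{proof}

\subsection{Triply graded link homology}

We now turn to the two Markov moves.

\begin{claim}\label{conj}
There is an equivariant isomorphism $H(\beta\beta')\cong H(\beta'\beta)$.
\end{claim}

\begin{proof}
Let $M$ be a term of $F(\beta)$, with outer variables $x,y$, and let $M'$ be a term of $F(\beta')$, with outer variables $x',y'$. Let $U$ have generators $a_1,\dots,a_n,b_1,\dots,b_n$ and the single relation that their sum is zero. It acts on $M\otimes_\F M'$ by
\[ a_j=x'_j-y_j,\qquad b_j=x_j-y'_j . \]
The $a_j$ are part of a basis of $U$. They form a regular sequence, since $M$ is right free and so $M\otimes_\F M'$ is a sum of copies of $M'[y_1,\dots,y_n]$. The quotient is $MM'$, with $b_j$ acting as $u_j$. The same holds with the roles of $a$ and $b$ exchanged. Claim \ref{koszul} gives equivariant isomorphisms
\[ \HH(U_n;MM')\longleftarrow\HH(U;M\otimes_\F M')\longrightarrow\HH(U_n;M'M). \]
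They are natural in $M$ and $M'$. With the usual sign for exchanging factors, they identify the two complexes.
\end{proof}

\begin{claim}\label{stab}
Let $\beta$ be a word on $n$ strands. Then $H(\beta\sigma_n)$ is equivariantly isomorphic to $H(\beta)$ with degrees raised by $(-1,2,1)$, and $H(\beta\sigma_n^{-1})$ to $H(\beta)$ with degrees raised by $(0,-2,0)$.
\end{claim}

\begin{proof}
Write $R=R_{n+1}$, and drop the subscript from $B_n,\alpha_n,\delta_n,\Delta_n$. We have
\[ F(\beta\sigma_n^{\pm1})=F(\beta)\otimes_{R_n}F(\sigma_n^{\pm1}), \]
where $F(\beta)$ is formed on $n$ strands. Let $M$ and $N$ be terms of the two factors. Give $U_{n+1}$ the basis $u_1,\dots,u_{n-1},u_{n+1}$, omitting $u_n$. On $M\otimes_{R_n}N$, the first $n-1$ of these act through $M$ alone, and the last acts through $N$ alone. So, equivariantly,
\[ \CHH(U_{n+1};M\otimes_{R_n}N)=\CHH(U_n;M)\otimes_{R_n}\big[N\theta\xrightarrow{\ u_{n+1}\ }N\big]. \]
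Let $h(N)$ be the homology of the last factor. The operator $u_{n+1}$ is zero on $R$ and is $-\delta$ on $B$. By \eqref{quadratic},
\[ h(R)=R\oplus R\theta,\qquad h(B)=R\oplus R\Delta\theta . \]
Both $N$ and $h(N)$ are free left $R_n$-modules. The last factor is therefore the direct sum of its homology and a contractible complex, so the natural equivariant map
\[ \HH(U_n;M)\otimes_{R_n}h(N)\longrightarrow\HH(U_{n+1};M\otimes_{R_n}N) \]
is an isomorphism. Hence $H(\beta\sigma_n^{\pm1})$ is the homology of $\HH(U_n;F(\beta))\otimes_{R_n}E^\pm$, where $E^\pm=h(F(\sigma_n^{\pm1}))$. Explicitly,
\[ E^+=\Big[R\oplus R\Delta\theta\xrightarrow{\left(\begin{smallmatrix}1&0\\0&\alpha\end{smallmatrix}\right)}R\oplus R\theta\Big],\qquad
E^-=\Big[R\oplus R\theta\xrightarrow{\left(\begin{smallmatrix}\alpha&0\\0&1\end{smallmatrix}\right)}R\tau\oplus R\Delta\tau\theta\Big]. \]
Since $R=R_n\oplus\alpha R$, both differentials are split injective over $R_n$. The projections onto their cokernels $R_n\theta$ and $R_n\tau$ are thus equivariant homotopy equivalences over $R_n$. The generator $\theta$ has degree $(-1,2,1)$, and the generator $\tau$ has degree $(0,-2,0)$. Both are fixed by $\phi$ in the cokernel, because $u_{n+1}$ and $\alpha$ vanish there and $\lambda(0)=1$. Tensoring with $\HH(U_n;F(\beta))$ finishes the proof.
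\end{proof}

\begin{thm}\label{main}
Let $\F$ be any commutative ring. Let $\beta$ be a braid word on $n$ strands with exponent sum $w$, whose closure $L$ has $c$ components. Define $\overline H(L)$ to be $\overline H(\beta)$ with degrees lowered by
\[ \tfrac12(n-c+w)\,(-1,2,1)+\tfrac12(n-c-w)\,(0,-2,0). \]
Up to isomorphism of tri-graded $\F$-modules, $\overline H(L)$ depends only on $L$. For the unknot it is $\F$ in degree $(0,0,0)$. If $\F=\F_p$ for any prime $p$, then $\Ap$ acts on $\overline H(L)$, changing only the topological degree, and this $\Ap$-module depends only on $L$.
\end{thm}

\begin{proof}
The two coefficients are integers, since the permutation of $\beta$ has sign $(-1)^{w}=(-1)^{n-c}$. We use the theorems of Artin, Alexander and Markov \cite[Chapters 1 and 2]{KT}. They say that every link is the closure of a braid word, and that two words have isotopic closures exactly when they are related by moves of three kinds:
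\begin{enumerate}[(i)]
\item the relations of theorems \ref{R3} and \ref{R2}, applied to a subword;
\item $\beta\beta'\leftrightarrow\beta'\beta$;
\item $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, for $\beta$ on $n$ strands.
\end{enumerate}
Moves (i) and (ii) preserve $n$ and $w$. They preserve $H(\beta)$ by \eqref{local} and claim \ref{conj}. A positive stabilization adds $1$ to the first coefficient and fixes the second, and a negative stabilization does the reverse. This cancels the shifts in claim \ref{stab}. All the isomorphisms are equivariant, so they restrict to $\overline H$, and they are linear for the action of $\Ap$ in claim \ref{action}. For the empty word on one strand, $H=\F[x_1]$ and $\overline H=\F$.
\end{proof}

\section{Appendix}\label{appendix}

In this appendix $2$ is invertible in $\F$. We first recall the algebraic form of Kitchloo's construction \cite[Definitions 2.4, 2.7, 5.3 and Theorems 3.8, 3.9]{Ki}. The classifying space of the maximal torus of $PU(n)$ has cohomology $\overline R=\F[\alpha_1,\dots,\alpha_{n-1}]$. Put $\overline B_i=\overline R\otimes_{\overline R^{\,i}}\overline R$. His complexes for $\sigma_i$ and $\sigma_i^{-1}$ are
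\[ \overline B_i\xrightarrow{\ m\ }\overline R,\qquad\qquad \overline R\longrightarrow\overline B_i\,\mathrm{th},\quad 1\mapsto\tfrac12(\alpha_i\otimes1+1\otimes\alpha_i)\,\mathrm{th}, \]
graded as in section \ref{bimodules}. The Thom class satisfies $\PP(\mathrm{th})=(\lambda(\alpha_i)\otimes\lambda(\alpha_i))^{-1/2}\,\mathrm{th}$. Let $\overline F(\beta)$ be the tensor product of these complexes. His Hochschild bicomplex is
\[ \overline F(\beta)\otimes\Lambda(\epsilon_1,\dots,\epsilon_{n-1}),\qquad \partial\epsilon_i=\alpha_i\otimes1-1\otimes\alpha_i,\qquad\PP(\epsilon_i)=\lambda(\partial\epsilon_i)\,\epsilon_i, \]
with $\epsilon_i$ in degree $(-1,2,0)$. The groups $\Had(\beta)$ are its iterated homology.

\begin{claim}\label{compare}
If $n$ is invertible in $\F$, then $\Had(\beta)\cong\overline H(\beta)$ as tri-graded modules, and as $\Ap$-modules when $\F=\F_p$.
\end{claim}

\begin{proof}
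Put $e=\frac1n\sum x_j$. Then $R=\overline R[e]$ and $R^i=\overline R^{\,i}[e]$, so $B_i=\overline B_i[e]$. We have $\Delta_i=\frac12(\alpha_i\otimes1+1\otimes\alpha_i)$, and the left and right actions of $\lambda(\alpha_i)$ agree. Identifying $\mathrm{th}$ with $\tau$ therefore gives $F(\beta)=\overline F(\beta)[e]$, compatibly with $\PP$. The elements $\partial\epsilon_i=u_i-u_{i+1}$ form a basis of $U_n$, since the quotient of $U_n$ by their span is $\F/n\F=0$. In this basis, $C(\beta)$ is Kitchloo's bicomplex with the variable $e$ adjoined. By claim \ref{koszul}, $H(\beta)\cong\Had(\beta)[e]$ equivariantly. As $\TT$ fixes $\Had(\beta)$ and sends $e$ to $e+t$, the fixed submodule is $\Had(\beta)$.
\end{proof}

\begin{corr}\label{kitchloo}
Let $\F$ be a $\Z[\frac12]$-algebra. Every link $L$ is the closure of a word $\beta$ whose number of strands $n$ is invertible in $\F$. For such words, the groups $\Had(\beta)$, with topological degree raised by $n-1-w$, depend only on $L$ up to shifts by multiples of $(-1,2,1)$. If $\F=\F_p$, this holds as $\Ap$-modules.
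\end{corr}

\begin{proof}
Stabilize until $n$ is a power of $2$ to get the first statement. The number $n-1-w$ is unchanged by a positive stabilization, and increases by $2$ under a negative one. The rest follows from claim \ref{compare} and theorem \ref{main}.
\end{proof}

Neither the regrading nor the condition on $n$ can be dropped.

\begin{claim}\label{counter}
On two strands, $\Had(\sigma_1^{-1})$ is $\F$ in degree $(0,-2,0)$. If $n$ is not invertible in $\F$, then $\Had(\sigma_1\cdots\sigma_{n-1})$ is nonzero in infinitely many topological degrees. Both braids close to the unknot.
\end{claim}

\begin{proof}
The first statement follows from claims \ref{stab} and \ref{compare}. For the second, note that $\overline B_i$ is free on either side with basis $1$ and $\delta_i=\frac12(\alpha_i\otimes1-1\otimes\alpha_i)$. The map $m$ is onto, and its kernel $\overline R\delta_i$ is a shifted copy of the twisted bimodule $\overline R_{s_i}$. By the K\"unneth formula, $\overline F(\sigma_1\cdots\sigma_{n-1})$ has homology only in external degree $0$. There it is a shifted copy of $\overline R_\gamma$, where $\gamma=s_1\cdots s_{n-1}$.

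The total homology of Kitchloo's bicomplex is therefore the Koszul homology of the elements $\alpha_i-\gamma(\alpha_i)$ of $\overline R$. Now $\gamma(\alpha_i)=\alpha_{i+1}$ for $i<n-1$, and $\gamma(\alpha_{n-1})=-(\alpha_1+\dots+\alpha_{n-1})$. So the zeroth Koszul homology is $\F[\alpha]/(n\alpha)$, which is nonzero in infinitely many degrees. The bicomplex is bounded, and both differentials preserve the topological degree. Its spectral sequence has second page $\Had(\sigma_1\cdots\sigma_{n-1})$ and converges to the total homology. That page must then be nonzero in infinitely many topological degrees as well.
\end{proof}

\begin{remark}
The only difference between the two constructions is the lattice used for the exterior generators. The bicomplex of \cite{Ki} uses the root lattice, spanned by the $u_i-u_{i+1}$. Ours uses the weight lattice $U_n$, in which the root lattice has index $n$. Hochschild homology over $\overline R$ is also used in \cite[\S3.2]{Kr} and \cite{P}, and the same care is needed there when $n$ is not invertible.
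\end{remark}

\end{document}
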